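\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand\ce{{\mathbb C}}
\newcommand\re{{\mathbb R}}
\newcommand\ze{{\mathbb Z}}
\newcommand\qe{{\mathbb Q}}
\newcommand\pe{{\mathbb P}}
\newcommand\Mat{{\mathcal M}}
\newcommand\cO{{\mathcal O}}
\def\g{{\gamma}}
\def\bg{{\bar\gamma}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Rescaling and holomorphic partial hyperbolicity]{Rescaling at an
equilibrium point and three conjectures on holomorphic partial hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We disprove three conjectures of Xu and Zhang on holomorphic partially
hyperbolic diffeomorphisms. The main example has a center distribution which is
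differentiable at no point, and this is proved by rescaling at an equilibrium
point. We also construct a holomorphic Anosov flow with nowhere differentiable
weak stable distribution, and we give a corrected classification for projective
threefolds with infinite fundamental group.
\end{abstract}

\maketitle

\section{introduction}

In this paper, we ask how regular the invariant distributions of a holomorphic
partially hyperbolic diffeomorphism must be. We will also discuss which complex
threefolds carry such a diffeomorphism.

Ghys \cite{Gh} proved that a holomorphic Anosov diffeomorphism of a compact
complex surface is a linear automorphism of a torus. He also classified
holomorphic Anosov flows on threefolds. Rigidity of Anosov diffeomorphisms was
extended by Cantat \cite{Ca} to projective manifolds when both foliations are
holomorphic, and by Zhang \cite{Zh} to the codimension one case. The partially
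hyperbolic case was taken up by Xu and Zhang \cite{XZ}.

The definition is as follows. A biholomorphism $f$ of a compact complex manifold
$M$ is {\it partially hyperbolic} if there is a continuous invariant splitting
$TM=E^s\oplus E^c\oplus E^u$ and an integer $N>0$ such that
$$
|Df^Nv^s|<|Df^Nv^c|<|Df^Nv^u|,\qquad |Df^Nv^s|<1<|Df^Nv^u|
$$
for all unit vectors $v^*\in E^*_x$ and all $x\in M$. All three bundles will have
positive rank. We call $E^c$ the {\it center distribution}. We say that $f$ is
{\it fibered} if $E^c$ is tangent to the compact fibers of a topological
fibration.

Xu and Zhang proved that $E^c$ is holomorphic when $f$ is fibered and
$\dim M=3$. In each dimension at least $5$ they found fibered examples where
$E^c$ is real analytic but not holomorphic. They asked whether this can happen in
dimension $4$, and they made the following conjectures
\cite[Conjectures 3, 4 and 2]{XZ}.
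\begin{enumerate}
\item[(A)] The center distribution is always real analytic.
\item[(B)] If $M$ is K\"ahler, the center distribution is holomorphic.
\item[(C)] If $\dim M=3$, then up to a finite cover $f$ is an automorphism of a
torus, a holomorphic skew product over a linear Anosov automorphism, or a
time-$t$ map of a holomorphic Anosov flow.
\end{enumerate}
We will show that all three are false. Our main result concerns (A):

\begin{thm}\label{mainthm}
There is a holomorphic partially hyperbolic diffeomorphism of a compact complex
manifold of dimension $7$ whose center distribution is differentiable at no
point.
\end{thm}

Differentiability is always meant in the real sense. By Rademacher's theorem,
this distribution is not Lipschitz on any open set. Products with the identity
map of $\pe^m$ give examples in all higher dimensions.

The proof resembles an argument of Chau and Tam \cite{CT}. They pull back a
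K\"ahler-Ricci soliton by its own flow, which contracts to an equilibrium point,
and they normalize by the length of one vector at that point. When the flow is
conformal there, the rescaled metrics subconverge to a flat metric. In this way a
condition at a single point determines a global structure. We will encode $E^c$
in a function on the Riemann sphere which is self-similar modulo a finite
dimensional space. If this function is differentiable at one point, a similar
rescaling produces a flat limit, and this forces a cohomology class to vanish.
We then arrange that the class is nonzero. For M\"obius groups, rescaling at a
point of differentiability goes back to Mostow \cite{Ms} and Tukia \cite{Tu}. The
nonzero class is the bending class of Johnson and Millson \cite{JM}.

The method also applies to flows. Following \cite{Gh}, a {\it holomorphic Anosov
flow} is a locally free holomorphic action $\Phi_s$ of $\ce^*$ on $M$ such that,
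for $|s|>1$, the map $\Phi_s$ is partially hyperbolic with $E^c$ tangent to the
orbits.

\begin{thm}\label{flowthm}
There is a holomorphic Anosov flow on a compact complex manifold of dimension
$11$ whose weak stable distribution $E^s\oplus E^c$ is differentiable at no
point.
\end{thm}

Next, we consider low dimensions. The manifolds in the following theorem come
from known constructions \cite{Ku,OT,HKLR}. What we add is the choice of
automorphism. Part (iii) modifies the examples of \cite{XZ}.

\begin{thm}\label{lowthm}
There are holomorphic partially hyperbolic diffeomorphisms of the following
kinds.
\begin{enumerate}
\item[(i)] $M$ is a projective threefold, $E^c$ is not holomorphic on any open
set, and some center leaf is a disc. Both {\rm (B)} and {\rm (C)} fail for $f$.
\item[(ii)] $M$ is a threefold, the splitting is holomorphic, and
$E^s\oplus E^u$ is integrable without compact leaves. Again some center leaf is
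a disc and {\rm (C)} fails.
\item[(iii)] $M$ has dimension $4$, $f$ is fibered, and $E^c$ is not
holomorphic.
\end{enumerate}
\end{thm}

The example in (i) is a family of abelian surfaces. For projective threefolds
with infinite fundamental group, such families are all that must be added to (C):

\begin{thm}\label{classthm}
Let $f$ be a holomorphic partially hyperbolic diffeomorphism of a smooth
projective threefold $M$ with infinite fundamental group. After replacing $f$ by
an iterate, one of the following holds.
\begin{enumerate}
\item[(i)] A finite unramified cover of $M$ is an abelian threefold.
\item[(ii)] $M$ is a $\pe^1$-bundle over an abelian surface, $E^c$ is tangent to
the fibers, and $f$ covers an Anosov automorphism.
\item[(iii)] There is an $f$-invariant morphism from $M$ onto a curve whose
general fiber is an abelian surface on which $f$ is Anosov.
\end{enumerate}
\end{thm}

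We do not treat threefolds with finite fundamental group, and we do not know
whether (A) holds for K\"ahler manifolds. None of our examples is an Anosov
diffeomorphism, so they do not bear on the conjecture of Ghys for such maps.

\section{A necessary condition for differentiability}

In this section we carry out the rescaling argument. Let $G=SL(2,\ce)$ and let
$\Mat$ be the space of complex $2\times2$ matrices. A bar denotes conjugation of
all entries. Put
$$
a_s=\diag(s,s^{-1}),\qquad \lambda=3+2\sqrt2,\qquad \delta=a_\lambda .
$$
The group $G$ acts on $\Mat$ by $g\cdot A=gA\bar g^{-1}$.

Let $\Gamma\subset G$ be a torsion free cocompact lattice. We let $\g\in\Gamma$
act on $G$ and on $\ce^2$ through left multiplication by $\bg$. A {\it cocycle}
is a map $c:\Gamma\to\Mat$ with $c_{\g\g'}=c_\g+\g\cdot c_{\g'}$. It is a {\it
coboundary} if $c_\g=A-\g\cdot A$ for some $A\in\Mat$. Given a cocycle $c$, a
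partition of unity yields a smooth map $S:G\to\Mat$ such that
\begin{equation}\label{S}
S(\bg g)=\g\cdot S(g)+c_\g .
\end{equation}
For $g,k\in G$ let
$$
\Xi(g,k)=\bar g^{-1}\bigl(S(g)-S(gk)\bigr)g .
$$
By (\ref{S}), $\Xi(\bg g,k)=\Xi(g,k)$. Hence $\Xi$ is bounded when $k$ stays in
a compact set.

For $A\in\Mat$ and $p\in\ce^2$ let $q_A(p)=\det(\bar p,Ap)$. The map
$A\mapsto q_A$ is an isomorphism onto the space $Q$ spanned by the functions
$p_i\bar p_j$. The space $Q$ is preserved by composition with elements of $G$,
and
\begin{equation}\label{q}
q_{g\cdot A}(\bar gp)=q_A(p),\qquad q_A(ge_1)=(\bar g^{-1}Ag)_{21}.
\end{equation}

The following function will describe our distributions. For real cocycles it is
known in Lorentzian geometry, where it describes the boundary of an invariant
domain; compare \cite{Bo}.

\begin{lem}\label{potential}
For each cocycle $c$ there is a continuous function
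$v:\ce^2\setminus\{0\}\to\ce$ such that
\begin{equation}\label{v}
v(sp)=|s|^2v(p),\qquad v(\bg p)=v(p)+q_{c_\g}(\bg p)
\end{equation}
for all $s\in\ce^*$ and $\g\in\Gamma$.
\end{lem}

\begin{proof}
For $g\in G$ let $p=ge_1$ and $v_n(g)=q_{S(g\delta^n)}(p)$. Since
$g\delta^ne_1=\lambda^np$, the second identity in (\ref{q}) gives
\begin{equation}\label{cauchy}
v_n(g)-q_{S(g\delta^nk)}(p)=\lambda^{-2n}\,\Xi(g\delta^n,k)_{21}.
\end{equation}
Taking $k=\delta$, we see that $v_n$ converges uniformly to a continuous function
$v_\infty$ on $G$.

Let $b\in G$ be upper triangular, with $be_1=se_1$. The matrices
$k=\delta^{-n}b\delta^n$, $n\ge0$, stay in a compact set. By (\ref{cauchy}),
$$
v_n(gb)=|s|^2q_{S(g\delta^nk)}(p)=|s|^2v_n(g)+O(\lambda^{-2n}).
$$
Hence $v_\infty(g)=v(ge_1)$ for a continuous function $v$ satisfying the first
identity in (\ref{v}). By (\ref{S}) and (\ref{q}) we have
$v_n(\bg g)=v_n(g)+q_{c_\g}(\bg p)$, which gives the second.
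\end{proof}

The second identity in (\ref{v}) plays the role of the soliton equation. It says
that $v$ is unchanged, modulo $Q$, when pulled back by $\Gamma$.

\begin{thm}\label{rescale}
Let $v$ be as in Lemma \ref{potential}. If $v$ is differentiable at one point,
then $c$ is a coboundary.
\end{thm}

\begin{proof}
Write the point as $ge_1$ with $g\in G$. Then
$$
(v\circ g)(1,\zeta)=b_0+b_1\zeta+b_2\bar\zeta+r(\zeta),\qquad
r(\zeta)=o(|\zeta|).
$$
Let $q\in Q$ satisfy $q(1,\zeta)=b_0+b_1\zeta+b_2\bar\zeta$. In the coordinate
$\zeta$, the matrix $\delta^n$ is the conformal contraction
$\zeta\mapsto\lambda^{-2n}\zeta$, with equilibrium point $0$. By homogeneity,
\begin{equation}\label{limit}
\bigl((v\circ g-q)\circ\delta^n\bigr)(1,\zeta)
=\lambda^{2n}r(\lambda^{-2n}\zeta)\longrightarrow0
\end{equation}
uniformly on compact subsets of $\ce$.

Since $\Gamma$ is cocompact, there are $n_j\to\infty$ and $\g_j\in\Gamma$ such
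that $g\delta^{n_j}=\bg_jk_j$ with $k_j\to k$ in $G$. By (\ref{v}),
$$
(v\circ g-q)\circ\delta^{n_j}=v\circ k_j-q_j
$$
for some $q_j\in Q$. By continuity $v\circ k_j\to v\circ k$ locally uniformly.
So (\ref{limit}) shows that $q_j\to v\circ k$ on the line $\{(1,\zeta)\}$. The
space $Q$ is finite dimensional, and its elements are determined by their values
on this line. Hence $v\circ k$ agrees on the line with an element of $Q$. By
homogeneity and continuity they agree everywhere.

Thus $v=q_A$ for some $A\in\Mat$. Now (\ref{q}) and (\ref{v}) give
$q_A=q_{\g\cdot A}+q_{c_\g}$, that is, $c_\g=A-\g\cdot A$.
\end{proof}

\section{nowhere differentiable distributions}

In this section we prove Theorems \ref{mainthm} and \ref{flowthm}. First we
choose the lattice. Let $x\mapsto x'$ be the nontrivial automorphism of
$\ze[\sqrt2]$, and let
$$
\cO_0=\left\{\begin{pmatrix}x&y\\5y'&x'\end{pmatrix}:
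x,y\in\ze[\sqrt2]\right\},\qquad \cO=\cO_0+i\cO_0 .
$$
These rings are lattices in $M_2(\re)$ and $\Mat$ respectively. They contain
$\delta^{\pm1}$, and they are stable under $A\mapsto\bar A$ and under the
adjugate $A\mapsto\adj A$.

Since $2$ is not a square modulo $5$, the determinant form
$x_1^2-2x_2^2-5(y_1^2-2y_2^2)$ is anisotropic over the $5$-adic field, which
contains $\qe(i)$. So $\cO_0$ and $\cO$ are orders in quaternion division
algebras over $\qe$ and $\qe(i)$. Their groups of elements of determinant one are
therefore cocompact lattices in $SL(2,\re)$ and $G$; see \cite[Chapter 8]{MR}.
From now on let
$$
\Gamma=G\cap(I+3\cO),\qquad \Sigma=\Gamma\cap\cO_0 .
$$
These subgroups have finite index, and they are torsion free by Minkowski's
lemma.

The next lemma is the bending construction of \cite{JM}. We include a proof
because we need an integral cocycle.

\begin{lem}\label{bending}
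There is a cocycle $c:\Gamma\to\cO$ which is not a coboundary in $\Mat$.
\end{lem}

\begin{proof}
The subspace $V=\{A:\bar A=\adj A\}$ is a $G$-invariant real form of $\Mat$. The
invariant form $\langle A,B\rangle=\frac12\tr(A\adj B)$ has signature $(3,1)$ on
$V$. One sheet of $\{\langle A,A\rangle=-1\}$ is hyperbolic space $H^3$, and
$\Gamma$ acts cocompactly on it.

The orbit $\mathcal N=\Gamma\cdot I$ consists of unit vectors in
$V\cap(I+3\cO)$. For $\nu\in\mathcal N$, call the plane $\nu^\perp\cap H^3$ a
wall. The walls are locally finite because $\cO$ is discrete. Traces of elements
of $\cO$ lie in $2\ze[i]$, so $\langle\nu,I\rangle\in1+3\ze$. By invariance,
$\langle\nu_1,\nu_2\rangle\in1+3\ze$ for all $\nu_1,\nu_2\in\mathcal N$. This
number is neither $-1$ nor less than $1$ in absolute value. Hence distinct
elements of $\mathcal N$ are linearly independent and have disjoint walls.

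Call a component of the complement of the walls a region. Let $\chi_\nu(R)$ be
$1$ if $\langle\,\cdot\,,\nu\rangle>0$ on the region $R$, and $0$ otherwise. Fix a
region $R_0$ and define the finite sums
$$
B(R)=\sum_{\nu\in\mathcal N}\bigl(\chi_\nu(R)-\chi_\nu(R_0)\bigr)\nu,
\qquad c_\g=B(\g R_0)\in\cO .
$$
Then $B(\g R)=\g\cdot B(R)+c_\g$, so $c$ is a cocycle.

Suppose $c_\g=A-\g\cdot A$. Then $B_1=B-A$ satisfies
$B_1(\g R)=\g\cdot B_1(R)$. Let $R$ be adjacent to the wall of $\nu$. The
stabilizer of $\nu$ preserves $R$, so it fixes $B_1(R)$. The stabilizer of $I$
contains $\Sigma$, which acts on $\Mat$ by ordinary conjugation and fixes only the
scalar matrices. Hence $B_1(R)\in\ce\nu$.

By cocompactness every point of $H^3$ is within bounded distance of a wall. So no
region is a half space, and each region is adjacent to at least two walls.
Therefore $B_1(R)=0$ for all $R$. This is impossible, because $B_1$ changes by
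$\pm\nu$ across the wall of $\nu$.
\end{proof}

To obtain invariant splittings we use the following.

\begin{lem}\label{triangular}
Suppose $TM$ has a continuous complex frame in which $Df$ is triangular, with
diagonal entries of constant absolute value. Let $r_1<\dots<r_m$ be the distinct
absolute values. Then there is a continuous invariant splitting
$TM=\bigoplus E_j$ such that $|Df^nw|^{1/n}\to r_j$ as $n\to\pm\infty$, uniformly
for unit vectors $w\in E_j$. The rank of $E_j$ is the multiplicity of $r_j$.
\end{lem}

\begin{proof}
The operator $f_*$ on continuous vector fields is triangular. Each diagonal entry
is some $r_j$ times an invertible isometry, so the spectrum of $f_*$ lies in the
circles of radii $r_j$. By Mather's criterion \cite{Ma}, $r^{-1}Df$ has a
continuous hyperbolic splitting whenever the circle of radius $r$ misses this
spectrum. We apply this to all $r\notin\{r_j\}$ and intersect the resulting
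bundles. The ranks add along the invariant flag defined by the frame.
\end{proof}

Now let $c$ be any cocycle. Define a holomorphic action of $\Gamma$ on
$G\times(\Mat/\cO)$ by
\begin{equation}\label{action}
\g(g,z)=(\bg g,\ \g z+c_\g\bg g).
\end{equation}
This is an action by the cocycle identity. The quotient $M_c$ is a compact complex
manifold of dimension $7$, fibered in tori over $\bar\Gamma\backslash G$. Since
$\cO\delta=\cO$, the map
$$
f(g,z)=(g\delta,\ z\delta)
$$
is well defined. It commutes with (\ref{action}), so it is a biholomorphism of
$M_c$. We write $p_1,p_2$ for the columns of $g$ and $z_1,z_2$ for those of $z$.
Tangent vectors are denoted by $(\dot g,\dot z)$.

\begin{lem}\label{center}
The map $f$ is partially hyperbolic. With $v$ as in Lemma \ref{potential}, its
center distribution consists of the vectors such that, for some $h\in\ce$,
\begin{equation}\label{Ec}
\begin{split}
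\dot g&=(hp_1,-hp_2),\\
\det(\bar p_1,\dot z_1)&=h\,v(p_1),\\
\det(\bar p_2,\dot z_2)&=-h\,v(p_2).
\end{split}
\end{equation}
\end{lem}

\begin{proof}
By (\ref{S}), the matrix valued $(1,0)$-forms
$$
\eta=g^{-1}dg,\qquad \theta=\bar g^{-1}\bigl(dz-S(g)\,dg\bigr)
$$
are invariant under (\ref{action}). They identify each tangent space of $M_c$
with $\mathfrak{sl}(2,\ce)\oplus\Mat$. Since $\delta$ is real,
\begin{equation}\label{pullback}
f^*\eta=\delta^{-1}\eta\,\delta,\qquad
f^*\theta=\delta^{-1}\bigl(\theta+\Xi(g,\delta)\eta\bigr)\delta .
\end{equation}
So Lemma \ref{triangular} applies, with rates $\lambda^{-2},1,\lambda^2$ of
multiplicities $2,3,2$. Hence $f$ is partially hyperbolic and $E^c$ has rank $3$.

The equations (\ref{Ec}) define a continuous complex subbundle $E$ of rank $3$.
Under $\g$, the number $h$ is unchanged, $p_1$ becomes $\bg p_1$, and $\dot z_1$
becomes $\g\dot z_1+hc_\g\bg p_1$. So $\det(\bar p_1,\dot z_1)$ increases by
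$h\,q_{c_\g}(\bg p_1)$, and by (\ref{v}) so does $h\,v(p_1)$. The last equation is
treated in the same way. Thus $E$ descends to $M_c$.

Under $f$, the number $h$ is again unchanged. Both sides of the second equation
are multiplied by $\lambda^2$, and both sides of the third by $\lambda^{-2}$. So
$E$ is invariant. On the subbundle $\{h=0\}$ of $E$ we have $\eta=0$ and $\theta$
is diagonal. By (\ref{pullback}), $Df$ is an isometry on this subbundle and on the
quotient of $E$ by it. Hence $\|Df^n|_E\|\le C(1+|n|)$ for all $n\in\ze$. It
follows that $E\subset E^c$, and the ranks agree.
\end{proof}

\begin{proof}(Theorem \ref{mainthm})
Take $c$ from Lemma \ref{bending}. Suppose $E^c$ is differentiable at a point
$(g,z)$ of $M_c$. Then $E^c$ has a local section with $h\ne0$ which is
differentiable at this point. By (\ref{Ec}), the function
$$
v(p_1)=h^{-1}\det(\bar p_1,\dot z_1)
$$
is differentiable at $(g,z)$. The map $(g,z)\mapsto p_1$ is a submersion, so $v$
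is differentiable at $ge_1$. By Theorem \ref{rescale}, $c$ is a coboundary. This
contradicts Lemma \ref{bending}.
\end{proof}

If $c_\g=A-\g\cdot A$, we may take $v=q_A$ in (\ref{Ec}). So the center
distribution of $M_c$ is real analytic when $c$ is a coboundary, and nowhere
differentiable otherwise.

For flows we use a torus bundle over the frame flow, as Tomter \cite{To} did for
geodesic flows, but with a monodromy which is not semisimple.

\begin{proof}(Theorem \ref{flowthm})
Take $c$ from Lemma \ref{bending}. Since $c_\g\in\cO$, the formula
$$
\g(g,z,y)=(\bg g,\ \g z+c_\g\bg y,\ \bg y)
$$
defines a holomorphic action of $\Gamma$ on $G\times(\Mat/\cO)^2$. The quotient
$M$ is a compact complex manifold of dimension $11$. It carries the locally free
action $\Phi_s(g,z,y)=(ga_s,z,y)$. The forms
$$
\eta=g^{-1}dg,\qquad \theta_1=g^{-1}dy,\qquad
\theta_2=\bar g^{-1}\bigl(dz-S(g)\,dy\bigr)
$$
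descend to $M$ and trivialize $TM$. They satisfy
$$
\Phi_s^*\eta=a_s^{-1}\eta\,a_s,\qquad \Phi_s^*\theta_1=a_s^{-1}\theta_1,\qquad
\Phi_s^*\theta_2=\bar a_s^{-1}\bigl(\theta_2+\Xi(g,a_s)\theta_1\bigr).
$$
For $|s|>1$, Lemma \ref{triangular} applies with rates
$|s|^{-2},|s|^{-1},1,|s|,|s|^2$ of multiplicities $1,4,1,4,1$. The line of rate
$1$ contains the generator of the action. So $\Phi$ is a holomorphic Anosov flow,
and $E^s\oplus E^c$ has rank $6$.

Let $E$ be the bundle of vectors such that, for some $h_1,h_2\in\ce$,
$$
\dot p_1\in\ce p_1,\qquad \dot y_j=h_jp_1,\qquad
\det(\bar p_1,\dot z_j)=h_j\,v(p_1)\qquad(j=1,2).
$$
It has rank $6$, and it descends to $M$ by (\ref{v}), as in Lemma \ref{center}.
The map $\Phi_s$ replaces $p_1$ by $sp_1$ and $h_j$ by $h_j/s$. Both sides of the
last equation are then multiplied by $\bar s$, so $E$ is invariant.

Consider the invariant subbundles
$E\supset\{\dot g=0\}\supset\{\dot g=0,\ \dot y=0\}$. On the successive quotients
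we read off, in turn, an upper triangular $\eta$, the first row of $\theta_1$ and
the first row of $\theta_2$. The rates on these are $1$, $|s|^{-2}$ and
$|s|^{-1}$, none of which exceeds $1$. Hence $E=E^s\oplus E^c$.

If $E$ were differentiable at a point, a local section with $h_1\ne0$ would show
that $v$ is differentiable at a point. This contradicts Theorem \ref{rescale} and
Lemma \ref{bending}.
\end{proof}

\section{Partial hyperbolicity in low dimensions}

In the first part of this section we prove Theorem \ref{lowthm}. We begin with a
test for (C).

\begin{lem}\label{test}
Suppose $\dim M=3$ and $E^c$ is tangent to a smooth foliation with a leaf
biholomorphic to the disc. Then no lift of an iterate of $f$ to a finite cover is
holomorphically conjugate to one of the models in {\rm (C)}.
\end{lem}

\begin{proof}
The hypothesis passes to finite covers and iterates. A dominated splitting into
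three lines is unique, so conjugacies preserve it. For a torus automorphism $Df$
is constant, and hence $E^c$ is translation invariant. For a time-$t$ map $E^c$ is
tangent to the orbits. In both cases every center leaf is a holomorphic image of
$\ce$. For a skew product the center leaves are compact. So none of the models has
a disc as a center leaf.
\end{proof}

\begin{proof}(Theorem \ref{lowthm})
Let $U$ be the upper half plane. For $\tau\in U$ write $y=\im\tau$.

(i) Identify $U\times M_2(\re)$ with $U\times\ce^2$ by $z=m(\tau,1)^T$. Let $M$ be
the quotient by the maps
$$
(\tau,m)\mapsto(\g\tau,\ m\g^{-1}+b),\qquad \g\in\Sigma,\ b\in\cO_0 .
$$
These are holomorphic, since they send $z$ to
$(\g_{21}\tau+\g_{22})^{-1}z+b(\g\tau,1)^T$. The manifold $M$ is the Kuga family
of abelian surfaces attached to the order $\cO_0$ over the compact curve
$\Sigma\backslash U$. It is projective by \cite{Ku}.

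Since $\delta\cO_0=\cO_0$, the map $f(\tau,z)=(\tau,\delta z)$ descends to $M$.
Let
$$
\vartheta=dm\,(\tau,1)^T=dz-y^{-1}(\im z)\,d\tau .
$$
The Hermitian metric
$y^{-2}|d\tau|^2+y^{-1}|\vartheta_1|^2+y^{-1}|\vartheta_2|^2$ descends to $M$ term
by term, and $f$ multiplies the three terms by $1,\lambda^2,\lambda^{-2}$. So $f$
is partially hyperbolic, and $E^c=\ker\vartheta$ is spanned by
$$
\frac{\partial}{\partial\tau}
+\sum_{j=1}^2\frac{\im z_j}{\im\tau}\,\frac{\partial}{\partial z_j}.
$$
This line field is not holomorphic on any open set. Its leaves are the images of
the sets $U\times\{m\}$. For $m$ outside countably many proper affine subspaces,
the stabilizer of $U\times\{m\}$ is trivial and the leaf is a disc. Now apply Lemma
\ref{test}.

(ii) Let $K=\qe(\alpha)$ with $\alpha^5=\alpha+1$, and let $\cO_K$ be its ring of
integers. The field has one real embedding $\sigma_0$ and two nonconjugate complex
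embeddings $\sigma_1,\sigma_2$. By Dirichlet's theorem there are multiplicatively
independent units $u_1,u_2$ with $\sigma_0(u_i)>0$. Through
$(\sigma_0,\sigma_1,\sigma_2)$, these units act on $U\times\ce^2$ by
multiplication and $\cO_K$ acts by translation. The ring $\cO_K$ is a lattice in
$\re\times\ce^2$, and $\sigma_0(u_1)\neq1$. Hence
$$
M=(U\times\ce^2)/(\cO_K\rtimes\langle u_1\rangle)
$$
is a compact threefold, of the type constructed in \cite{OT}. The unit $u_2$
induces a biholomorphism $f$ of $M$.

Define $\beta_j$ by $\sigma_0(u_1)^{\beta_j}|\sigma_j(u_1)|^2=1$ for $j=1,2$.
Since $u_1$ has norm one, $\beta_1+\beta_2=1$. The metric
$$
y^{-2}|d\tau|^2+y^{\beta_1}|dz_1|^2+y^{\beta_2}|dz_2|^2
$$
descends to $M$. The map $f$ multiplies its terms by $1,\rho_1,\rho_2$, where
$\rho_j=\sigma_0(u_2)^{\beta_j}|\sigma_j(u_2)|^2$ and $\rho_1\rho_2=1$. If
$\rho_1=1$, the logarithmic embeddings of $u_1$ and $u_2$ would be proportional,
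which is not the case. So $f$ is partially hyperbolic, with the coordinate
directions as its splitting.

The stabilizer of $U\times\{z\}$ is trivial for all but countably many $z$, so
Lemma \ref{test} applies. The stabilizer of $\{\tau\}\times\ce^2$ is always
trivial, so $E^s\oplus E^u$ has no compact leaf.

(iii) Let $\alpha>1$ be the real root of $x^3=x+1$ and let $\mu$ be a complex
root, so that $|\mu|<1$. Then $\Lambda=\ze[\alpha]^2$ is a lattice in
$\re^2\times\ce^2$. Identify $\re^2$ with $\ce$, and identify $\ce^2$ with the
quaternions $\mathbb H$ by $(a,b)\mapsto a+jb$. Multiplication by $\alpha$ is an
automorphism of $\Lambda$, given by $(w,x)\mapsto(\alpha w,x\mu)$.

Let $Z=S^2\times\mathbb H$ be the twistor space of $\mathbb H$; see \cite{HKLR}.
It is a complex threefold. Over a unit imaginary quaternion $J\in S^2$, its
complex structure on $\mathbb H$ is left multiplication by $J$. The spheres
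$S^2\times\{x\}$ are holomorphic curves whose normal bundles have degree $2$.
Translations and right multiplications of $\mathbb H$ preserve every $J$, so they
act holomorphically on $Z$.

Hence $M=(\ce\times Z)/\Lambda$ is a compact complex manifold of dimension $4$,
diffeomorphic to $S^2\times T^6$. The map $f(w,J,x)=(\alpha w,J,x\mu)$ is
holomorphic, partially hyperbolic and fibered, with the spheres as center leaves.
The normal bundle of a leaf of a holomorphic foliation carries a flat connection,
so it has degree zero. Therefore $E^c$ is not holomorphic.
\end{proof}

In the second part of this section we prove Theorem \ref{classthm}. From now on
$M$ is a smooth projective threefold, and we replace $f$ by an iterate whenever
needed. Besides the theorem of Ghys on surfaces, we use the following facts.
\begin{enumerate}
\item[(a)] The cone theorem holds, and the contraction of a $K_M$-negative
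extremal ray is of one of three kinds \cite{Mo}. It may map $M$ to a point or a
curve. It may be a conic bundle over a smooth surface. Otherwise it contracts a
divisor, which is $\pe^2$, a quadric, or a $\pe^1$-bundle over a smooth curve.
\item[(b)] If $M$ is not uniruled, some multiple of $K_M$ is effective. If $K_M$
is nef, some multiple of it is free \cite{Ko}. The automorphism group acts on each
$H^0(M,mK_M)$ through a finite group \cite[Theorem 14.10]{Ue}.
\item[(c)] If $K_M$ is torsion, a finite unramified cover of $M$ is abelian,
simply connected, or the product of a K3 surface and an elliptic curve \cite{Be}.
\item[(d)] The base of the maximal rationally connected fibration is not uniruled,
and rationally connected manifolds are simply connected \cite{KMM,GHS}.
\end{enumerate}

\begin{lem}\label{curves}
If a curve $C$ has the degrees of $f^n(C)$ bounded for $n\in\ze$, then $C$ is
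tangent to $E^c$. Moreover, no divisor contracted as in {\rm (a)} is periodic.
\end{lem}

\begin{proof}
Suppose a tangent vector at a smooth point of $C$ has a nonzero component in
$E^u$. Then the same holds nearby, and the area of $f^n(C)$ tends to infinity as
$n\to\infty$. For $E^s$ we let $n\to-\infty$. This proves the first statement.

A divisor $D$ as in (a) has Picard number one, or it is ruled and its
N\'eron-Severi space is spanned by a fiber and $K_D$. In either case the square of
any automorphism of $D$ fixes all numerical classes. If $D$ were periodic, every
curve in $D$ would be tangent to the line field $E^c$. This is absurd.
\end{proof}

\begin{lem}\label{vertical}
Let $\pi:M\to B$ be a morphism with connected fibers onto a smooth curve. Suppose
$f$ covers an isometry of $B$. Then each smooth fiber $F$ is tangent to
$E^s\oplus E^u$, and $F$ is not rational.
\end{lem}

\begin{proof}
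Since $|d\pi(Df^nw)|=|d\pi(w)|$ for all $n$, the form $d\pi$ vanishes on $E^s$
and $E^u$. This gives the first statement.

For the second we follow an argument of \cite{Gh}. Let $h$ be a local stable
holonomy between two unstable discs in $F$. Near corresponding points, the images
of these discs under $f^n$ become $C^1$ close as $n\to\infty$. So the local
nearest point projection $h_n$ from one image to the other has dilatation
$1+o(1)$. It differs from $f^nhf^{-n}$ by $o(1)$ along the unstable leaf. The map
$f^{-1}$ is conformal and contracting on unstable leaves. Hence the maps
$f^{-n}h_nf^n$ have dilatation $1+o(1)$ and converge uniformly to $h$. It follows
that $h$ is holomorphic.

By the holomorphic form of Journ\'e's lemma \cite[Section 2]{XZ}, a foliation with
complex leaves is holomorphic if its holonomy between the leaves of a transverse
foliation with complex leaves is holomorphic. So the stable foliation of $F$ is
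holomorphic. A nonsingular holomorphic foliation of a rational surface is a
fibration by rational curves \cite{Br}. Stable leaves are not compact, so $F$ is
not rational.
\end{proof}

\begin{proof}(Theorem \ref{classthm})
Suppose first that $M$ is not uniruled. If $K_M$ is not nef, then (a) gives a
contracted divisor $D$, which is covered by $K_M$-negative curves. So $D$ lies in
the base locus of a nonempty system $|mK_M|$. This locus is invariant, so $D$ is
periodic, contrary to Lemma \ref{curves}. Hence $K_M$ is nef.

By (b), a free system $|mK_M|$ defines a morphism $\pi$ with connected fibers and
$\pi\circ f=\pi$. As in Lemma \ref{vertical}, $d\pi$ vanishes on $E^s\oplus E^u$.
So the image of $\pi$ is a curve or a point. If it is a curve, then $f$ is Anosov
on each smooth fiber. These fibers are tori by \cite{Gh}, and we get (iii).

If the image is a point, we apply (c). The cover is not simply connected, because
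$\pi_1(M)$ is infinite. Suppose it is the product of a K3 surface and an elliptic
curve. An iterate of $f$ lifts to it. The lift is a product map, since a K3
surface has no holomorphic $1$-forms or vector fields. By Lemma \ref{vertical} it
is Anosov on the K3 factor, contrary to \cite{Gh}. So we get (i).

Now suppose that $M$ is uniruled. By (d), the base of its maximal rationally
connected fibration has positive dimension. If the base is a curve, it has
positive genus. The fibration is then a morphism with rational general fiber, and
$f$ covers an isometry. This contradicts Lemma \ref{vertical}. So the general
fiber is a rational curve $\ell$, with $K_M\cdot\ell=-2$ and $f_*[\ell]=[\ell]$.

By the cone theorem there are $a>0$ and a curve $C$ spanning a $K_M$-negative
extremal ray such that $[\ell]-a[C]$ lies in the closed cone of curves. Hence the
degrees of $f^n(C)$ are bounded. These curves then lie in finitely many numerical
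classes, so we may assume that $f_*[C]=[C]$. Now $f$ descends under the
contraction of the ray. By Lemma \ref{curves}, all contracted curves are tangent
to $E^c$ and the contraction is not divisorial. So by (a) it is a conic bundle
over a smooth surface $B$.

If this bundle had singular fibers, the general one would consist of two lines
meeting transversally. They cannot both be tangent to $E^c$. Thus $M$ is a
$\pe^1$-bundle over $B$ with vertical bundle $E^c$. The pullback of $TB$ is
$TM/E^c$, so the induced automorphism of $B$ is Anosov. By \cite{Gh}, $B$ is an
abelian surface, and we get (ii).
\end{proof}

\end{document}
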